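\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathscr L}
\newcommand{\MM}{\mathscr M}
\newcommand{\ot}{\otimes}
\newcommand{\ap}{\mathbf a^{+}}
\newcommand{\am}{\mathbf a^{-}}
\newcommand{\kk}{\mathbf k}
\newcommand{\Ap}{\mathbf A^{+}}
\newcommand{\Am}{\mathbf A^{-}}
\newcommand{\KK}{\mathbf K}
\newcommand{\NN}{\mathbf N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Multispecies ASEP and the tetrahedron equation]
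{Multispecies ASEP, time reversal\\ and the tetrahedron equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a layer to layer transfer matrix from the $q$-oscillator valued
six-vertex model on a cylinder. The tetrahedron equation shows that it satisfies a
matrix valued hat relation for the $n$-species asymmetric simple exclusion process
(ASEP) on a ring, for every asymmetry $0\le t<1$. The resulting three-dimensional
partition function is an invertible nonnegative matrix which conjugates the Markov
matrix to the transpose of its mirror image. Its row sums are the steady state. It
also converts every left eigenvector into a right eigenvector, and it intertwines
the time reversed process with the mirror image. We further prove a closed exchange
relation and a hat relation at generic $q$ for the corner transfer matrices of
Kuniba, Maruyama and Okado. Their theorem for the totally asymmetric process is the
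case $q=0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The asymmetric simple exclusion process (ASEP) is one of the basic solvable models
of transport far from equilibrium. In its $n$-species version on the ring $\Z_L$,
each site carries a value in $\{0,\ldots,n\}$. An adjacent pair $(\alpha,\beta)$ is
transposed at rate $1$ if $\alpha>\beta$ and at rate $t$ if $\alpha<\beta$. We call
this process the $n$-ASEP, and its case $t=0$ the $n$-TASEP.

The steady state has a matrix product form
$\PP(\sigma)=\Tr(X_{\sigma_1}\cdots X_{\sigma_L})$. Such a formula is usually
proved through the \emph{hat relation}
\begin{equation}\label{hat0}
\sum_{\gamma,\delta}h^{\alpha,\beta}_{\gamma,\delta}X_\gamma X_\delta
=X_\alpha\hat X_\beta-\hat X_\alpha X_\beta ,
\end{equation}
where $h$ is the local Markov matrix. For the $n$-TASEP, Kuniba, Maruyama and Okado
took $X_\alpha$ to be corner transfer matrices of the $q$-oscillator valued
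six-vertex model at $q=0$ \cite{KMO1}. They then deduced \eqref{hat0} from the
tetrahedron equation \cite{KMO2}. This exhibits the steady state as a partition
function of an integrable three-dimensional (3D) model.

For $t\neq0$ the steady state is known from matrix products \cite{PEM,CDW},
multiline queues \cite{Mar,CMW} and two-dimensional vertex models \cite{ANP}. The
work closest to \cite{KMO2} is that of Kuniba, Okado and Scrimshaw \cite{KOS}. They
write $X_\alpha$ as corner transfer matrices of a ``strange'' five-vertex model,
which violates the ice rule, and their proof uses the Yang--Baxter equation. On the
3D side, commutativity and functional relations for layer transfer matrices at
generic $q$ are obtained in \cite{KMO2,IKTY1,IKTY2}. Iwao, Motegi and Ohkawa
\cite{IMO} develop the exchange algebra at $q=0$ and evaluate particular partition
functions at generic $q$. As far as we know, the tetrahedron equation has produced a
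hat relation for exclusion processes only at $q=t=0$.

We remove this restriction in two ways. The first keeps the probabilistic meaning
and moves the vertex model to a cylinder. It gives an operator valued
\emph{matrix} $T$, in place of the vector $(X_\alpha)$, such that
\begin{equation}\label{hat1}
h\,(T\ot T)-(T\ot T)\,\bar h^{\top}=T\ot\hat T-\hat T\ot T .
\end{equation}
Here $\bar h$ is the local Markov matrix of the mirror image of the $n$-ASEP. Summing
over the column indices gives \eqref{hat0} for every $t$. Without this summation one
obtains a matrix
$D(\sigma,\tau)=\Tr(T^{\sigma_1}_{\tau_1}\cdots T^{\sigma_L}_{\tau_L})$. We prove
that it is nonnegative and invertible, and that
\begin{equation}\label{HD}
HD=D\bar H^{\top}.
\end{equation}
Thus one 3D partition function relates all left and right eigenvectors of the
Markov matrix $H$, and the steady state is the image of the constant vector. Any
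matrix is similar to its transpose. The content of \eqref{HD} is that $D$ is
explicit, nonnegative, and built from one local operator that depends neither on
$L$ nor on the particle numbers. The operators of \cite{PEM,CDW,KOS} also come out
of the construction, so they too have their origin in the tetrahedron equation.

The second way keeps the corner transfer matrices of \cite{KMO2} and lets $q$ be
generic. We show that they obey a closed exchange relation and a hat relation. At
$q=0$ these reduce to the main theorem of \cite{KMO2}.

Several ideas are borrowed. The 3D $L$ operator and the reduction of the
tetrahedron equation by a trace are due to Bazhanov and Sergeev \cite{BS}, and the
reduction by boundary vectors to Kuniba and Sergeev \cite{KS}. Hat relations with
two sets of indices were introduced by Arita, Ayyer, Mallick and Prolhac
\cite{AAMP1,AAMP2} to embed the $(n-1)$-ASEP into the $n$-ASEP. Matrix product
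intertwiners for boundary driven processes appear in \cite{FGLV}. The
self-dualities of \cite{BeS,Kuan} concern the multispecies process on a segment or
on the line. By contrast, \eqref{HD} acts within one sector on the ring. Our way of
composing elementary intertwiners is modelled on dynamical Weyl groups \cite{TV}
and alcove paths \cite{LP,RY}.

The plan is as follows. Section \ref{sec:asep} defines $T$ and states the results
on the $n$-ASEP. Section \ref{sec:LM} collects the local 3D identities. Section
\ref{sec:layer} derives the exchange relation of the layer to layer transfer matrix
on the cylinder, and section \ref{sec:appl} applies it to prove \eqref{hat1} and
\eqref{HD}. Section \ref{sec:ctm} treats the corner transfer matrices at generic
$q$. Section \ref{sec:sum} is a summary.

\section{$n$-species ASEP}\label{sec:asep}

\subsection{Definition of $n$-ASEP}
Fix $n\ge1$ and $0\le t<1$. The case $t>1$ is reduced to this one by reflecting the
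ring and rescaling time. Put $\theta(\text{true})=1$, $\theta(\text{false})=0$ and
$0^0=1$. Let $E=\C^{n+1}$ have the basis $|0\rangle,\ldots,|n\rangle$. The local
Markov matrices of the $n$-ASEP and of its mirror image act on $E\ot E$ by
\[
h|\alpha,\beta\rangle=t^{\theta(\alpha<\beta)}
\bigl(|\beta,\alpha\rangle-|\alpha,\beta\rangle\bigr),\qquad
\bar h|\alpha,\beta\rangle=t^{\theta(\alpha>\beta)}
\bigl(|\beta,\alpha\rangle-|\alpha,\beta\rangle\bigr).
\]
On $E^{\ot L}$ we set $H=\sum_{i\in\Z_L}h_{i,i+1}$ and
$\bar H=\sum_{i\in\Z_L}\bar h_{i,i+1}$. Their columns sum to zero, and
$\bar H=\rho H\rho$ for the reflection
$\rho|\sigma_1,\ldots,\sigma_L\rangle=|\sigma_L,\ldots,\sigma_1\rangle$.

Both matrices preserve the number $m_\alpha$ of sites with value $\alpha$. The span
of the configurations with given $(m_0,\ldots,m_n)$ is a \emph{sector}. It is
\emph{basic} if all $m_\alpha\ge1$. Relabelling the species makes any nontrivial
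sector basic. Each sector contains a unique steady state, i.e.\ a vector killed by
$H$, up to normalization (see \cite{KMO2,KOS}).

\subsection{Matrix product operators}
On the Fock space $F=\bigoplus_{m\ge0}\C|m\rangle$ define the $t$-oscillators
\[
\ap|m\rangle=|m+1\rangle,\qquad \am|m\rangle=(1-t^m)|m-1\rangle,\qquad
\kk|m\rangle=t^m|m\rangle .
\]
They satisfy
\begin{equation}\label{tosc}
\ap\am=1-\kk,\quad \am\ap=1-t\kk,\quad \kk\ap=t\,\ap\kk,\quad \am\kk=t\,\kk\am .
\end{equation}
For a matrix $A$ with operator entries, $A^\alpha_\beta$ denotes the entry in row
$\alpha$ and column $\beta$. We write
$(A\ot B)^{\alpha,\beta}_{\gamma,\delta}=A^\alpha_\gamma B^\beta_\delta$, where the
entries are multiplied in this order.

For $0\le\alpha<\beta\le n$ let $U_{\alpha\beta}$ be the $(n+1)\times(n+1)$ matrix
whose nonzero entries are
\begin{equation}\label{U}
(U_{\alpha\beta})^\alpha_\beta=\ap,\qquad (U_{\alpha\beta})^\beta_\alpha=\am,\qquad
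(U_{\alpha\beta})^\delta_\delta=\kk^{\theta(\alpha<\delta<\beta)}\quad(0\le\delta\le n).
\end{equation}
Put $Z_\gamma(z)=\diag\bigl(z^{\theta(\delta>\gamma)}\bigr)_{0\le\delta\le n}$ and
\begin{align}
W_\gamma&=(U_{\gamma-1,n}\cdots U_{0,n})\,(U_{\gamma-1,n-1}\cdots U_{0,n-1})\cdots
(U_{\gamma-1,\gamma+1}\cdots U_{0,\gamma+1}),\label{W}\\
T(z)&=Z_0(z)\,W_1\,Z_1(z)\,W_2\cdots W_{n-1}\,Z_{n-1}(z).\label{T}
\end{align}
Every factor $U$ in \eqref{T} acts on its own copy of $F$. There is one copy for each
triple $\alpha<\gamma<\beta$, so $\binom{n+1}{3}$ in total. We set
\begin{equation}\label{That}
T=T(1),\qquad \hat T=(1-t)\frac{dT(z)}{dz}\Big|_{z=1},\qquad
X_\alpha=\sum_\beta T^\alpha_\beta,\qquad \hat X_\alpha=\sum_\beta\hat T^\alpha_\beta .
\end{equation}

\subsection{Main result}

\begin{theorem}[Matrix valued hat relation]\label{th:hat}
The matrices $T$ and $\hat T$ satisfy \eqref{hat1}. In particular $X_\alpha$ and
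$\hat X_\alpha$ satisfy the hat relation \eqref{hat0} of the $n$-ASEP.
\end{theorem}

\begin{theorem}[Intertwiner]\label{th:D}
On every basic sector the matrix
\begin{equation}\label{D}
D(\sigma,\tau)=\Tr\bigl(T^{\sigma_1}_{\tau_1}\cdots T^{\sigma_L}_{\tau_L}\bigr),
\end{equation}
where the trace is taken over all the Fock spaces, has finite nonnegative entries.
It is invertible and satisfies $HD=D\bar H^\top$. For $t=0$ it is an integer matrix
of determinant $1$.
\end{theorem}

\begin{corollary}\label{cor}
The following hold on every basic sector.
\begin{enumerate}
\item The row sums $\PP(\sigma)=\sum_\tau D(\sigma,\tau)=\Tr(X_{\sigma_1}\cdots X_{\sigma_L})$
form the steady state of $H$. The column sums of $D$ form the steady state of $\bar H$.
\item For every $\lambda\in\C$, the map $D\rho$ is an isomorphism from
$\ker(H^\top-\lambda)$ onto $\ker(H-\lambda)$.
\item Let $H^*=\diag(\PP)\,H^\top\diag(\PP)^{-1}$ be the Markov matrix of the
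stationary $n$-ASEP run backwards in time. Then $\Lambda=D^\top\diag(\PP)^{-1}$ is an
invertible stochastic matrix, and $e^{s\bar H}\Lambda=\Lambda e^{sH^*}$ for all $s\ge0$.
\end{enumerate}
\end{corollary}

For $n=1$ one has $D=1$, and (3) is the familiar fact that reversing time reverses
the drift. For $n\ge2$ the rates of $H^*$ involve ratios of steady state weights, and
(3) is the form in which that fact survives. The relation
$D^{-1}e^{sH}=e^{s\bar H^\top}D^{-1}$ also shows that $D^{-1}$ is a Markov duality
function between the $n$-ASEP on the ring and its mirror image.

\begin{example}\label{ex:2}
For $n=2$,
\[
T(z)=Z_0(z)U_{02}Z_1(z)=
\begin{pmatrix}1&0&z\ap\\0&z\kk&0\\z\am&0&z^2\end{pmatrix}.
\]
Its row sums at $z=1$ are the usual operators $1+\ap$, $\kk$ and $\am+1$. In the
sector $(1,1,1)$, the block of $D$ on the configurations $102$, $120$ is
\[
\begin{pmatrix}\Tr\kk&\Tr\kk\ap\am\\ \Tr\kk\am\ap&\Tr\kk\end{pmatrix}
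=\frac1{1-t^2}\begin{pmatrix}1+t&t\\1&1+t\end{pmatrix}.
\]
Hence $\PP(102):\PP(120)=(1+2t):(2+t)$.
\end{example}

\begin{example}\label{ex:3}
For $n=3$ we have $T(z)=Z_0(z)U_{03}U_{02}Z_1(z)U_{13}U_{03}Z_2(z)$. In the sector
$(1,1,1,1)$ this gives $D=C_{03}C_{02}C_{13}C_{03}$, where $C_{\alpha\beta}$ is
defined in \eqref{C} below and acts by
\[
(1-t^{\beta-\alpha-1})\,(C_{\alpha\beta}v)(\sigma)
=v(\sigma)+\frac{t^{e}(1-t)}{1-t^{\beta-\alpha}}\,v(\sigma').
\]
Here $\sigma'$ is $\sigma$ with the values $\alpha,\beta$ interchanged, and $e$ counts
the values strictly between $\alpha$ and $\beta$ that one meets in $\sigma$ when going
cyclically to the right from $\beta$ to $\alpha$. Applying $D$ to the constant vector gives
\[
\PP(0123):\PP(2103)=(9+7t+7t^2+t^3):(1+7t+7t^2+9t^3),
\]
as listed in \cite{KOS}. At $t=0$ the weights of $0123$, $0213$, $1023$, $1203$,
$2013$, $2103$ come out as $9,3,3,5,3,1$, as in \cite[Example 2.1]{KMO2}.
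\end{example}

\section{3D $L,M$ operators and the tetrahedron equation}\label{sec:LM}

\subsection{3D $L,M$ operators}
For $q\in\C$ let
\[
\NN|m\rangle=m|m\rangle,\quad \Ap|m\rangle=|m+1\rangle,\quad
\Am|m\rangle=(1-q^{2m})|m-1\rangle,\quad \KK=q^{\NN}.
\]
Let $V=\C v_0\oplus\C v_1$. The operators $\LL$ and $\MM$ on $V\ot V\ot F$ are given by
$\LL(v_i\ot v_j\ot\xi)=\sum_{a,b} v_a\ot v_b\ot\LL^{ab}_{ij}\xi$, and similarly for
$\MM$, with the following nonzero components:
\begin{equation}\label{LM}
\begin{array}{c|cccccc}
ij\to ab&00\to00&11\to11&10\to01&01\to10&01\to01&10\to10\\ \hline
\LL^{ab}_{ij}&1&1&\Ap&\Am&(-q)^{\NN}&q(-q)^{\NN}\\
\MM^{ab}_{ij}&1&1&\Ap&\Am&\KK&-q\KK
\end{array}
\end{equation}
Both obey the ice rule $a+b=i+j$. The relations $\Ap\Am=1-\KK^2$,
$\Am\Ap=1-q^2\KK^2$, $\KK\Ap=q\Ap\KK$ and $\Am\KK=q\KK\Am$ give
\begin{equation}\label{inv}
\MM^2=1 .
\end{equation}

\subsection{Tetrahedron equation}
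We use \cite[Theorem 3.4]{KMO2}, which goes back to \cite{BS}, with all spectral
parameters equal to $1$. Its matrix elements are polynomials in $q$, so it holds for
every $q$.

\begin{theorem}[\cite{BS,KMO2}]\label{th:te}
On $V^{\ot4}\ot F^{\ot2}$,
\begin{equation}\label{te}
\MM_{126}\MM_{346}\LL_{135}\LL_{245}=\LL_{245}\LL_{135}\MM_{346}\MM_{126}.
\end{equation}
\end{theorem}

We read \eqref{te} as a statement about two layers. The spaces $1,2$ are the copies of
one line in the two layers, and $3,4$ are the copies of a second line. The two lines
cross at a vertex with Fock space $5$. The Fock space $6$ is auxiliary.

\subsection{Reduction by a trace}
Take two layers, each with $n+1$ lines labelled $0,\ldots,n$. Identify $E$ with the
one-particle subspace of $V^{\ot(n+1)}$, so that $|\gamma\rangle$ has $v_1$ on line
$\gamma$ only. Let $\MM_\gamma$ act on the two copies of line $\gamma$ and on the
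auxiliary space, and let $\Pi$ interchange the layers. For a total order
$w_0\prec\cdots\prec w_n$ of the lines and small $|u|$, put
\begin{equation}\label{Rtr}
R^\prec(u)=(1-u)\,\Pi\,\Tr\bigl(u^{\NN}\MM_{w_0}\cdots\MM_{w_n}\bigr),
\end{equation}
where the trace is over the auxiliary space.

\begin{lemma}\label{le:R}
On $E\ot E$ one has $R^\prec(u)=1+\frac{1-u}{1-q^2u}\,e^\prec$, where
$e^\prec|\gamma,\gamma\rangle=0$ and
\[
e^\prec|\gamma,\delta\rangle=-q\,|\delta,\gamma\rangle
-q^{2\theta(\delta\prec\gamma)}|\gamma,\delta\rangle\qquad(\gamma\ne\delta).
\]
\end{lemma}

\begin{proof}
Only monomials with equally many $\Ap$ and $\Am$ contribute, so $E\ot E$ is preserved.
On $|\gamma,\gamma\rangle$ every $\MM$ acts as $1$. On $|\gamma,\delta\rangle$ the two
particles can stay in their layers, with weight
$\Tr(-qu^{\NN}\KK^2)=-q/(1-q^2u)$. Otherwise both change layer. The weight is then
$\Tr(u^{\NN}\Ap\Am)$ if $\gamma\prec\delta$ and $\Tr(u^{\NN}\Am\Ap)$ if
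$\delta\prec\gamma$. In either case it equals
$u^{\theta(\gamma\prec\delta)}(1-q^2)/\bigl((1-u)(1-q^2u)\bigr)$.
Multiplying by $(1-u)\Pi$ gives the claim.
\end{proof}

\subsection{Boundary vectors}
This subsection is needed only in section \ref{sec:ctm}. Let $|q|<1$ and
$(z;q)_m=\prod_{i=0}^{m-1}(1-zq^i)$. Define a vector and a covector by
\[
|\chi\rangle=\sum_{m\ge0}\frac{|m\rangle}{(q;q)_m},\qquad
\langle\chi(u)|m\rangle=u^m(-q;q)_m .
\]
Comparing coefficients gives
\begin{gather*}
\Ap|\chi\rangle=(1-\KK)|\chi\rangle,\qquad \Am|\chi\rangle=(1+q\KK)|\chi\rangle,\\
\langle\chi(u)|\Ap=u\langle\chi(u)|(1+q\KK),\qquad
u\langle\chi(u)|\Am=\langle\chi(u)|(1-\KK).
\end{gather*}
Hence, as in \cite[Propositions 3.1, 3.2]{KMO2},
\begin{equation}\label{bv}
\sum_{i,j}\MM^{ab}_{ij}|\chi\rangle=|\chi\rangle,\qquad
\sum_{a,b}x^ay^b\langle\chi(x/y)|\MM^{ab}_{ij}=x^iy^j\langle\chi(x/y)| .
\end{equation}
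For a monomial $w$ in $\mathbf A^\pm,\KK$ and $|u|<1$, set
$\langle w\rangle_u=\langle\chi(u)|w|\chi\rangle/\langle\chi(u)|\chi\rangle$, and extend
this linearly. The $q$-binomial theorem gives
\begin{equation}\label{mom}
\langle\chi(u)|\chi\rangle=\frac{(-qu;q)_\infty}{(u;q)_\infty},\qquad
\langle\KK^r\rangle_u=\frac{(u;q)_r}{(-qu;q)_r}.
\end{equation}
For $q\ne0$ the relations above rewrite $w|\chi\rangle$ as a polynomial in $\KK$
applied to $|\chi\rangle$. So \eqref{mom} gives $\langle w\rangle_u$ as an explicit
rational function of $u$.

\begin{lemma}\label{le:reg}
Let $\varepsilon(w)=0$ if the monomial $w$ contains $\KK$, and $\varepsilon(w)=1$
otherwise. Then $\langle w\rangle_u$ extends holomorphically to $|u|<1/|q|$, and
$\langle w\rangle_1=\varepsilon(w)$.
\end{lemma}

\begin{proof}
The coefficient of $|m\rangle$ in $(w-\varepsilon(w))|\chi\rangle$ is $O(|q|^m)$. So the
pairing of this vector with $\langle\chi(u)|$ is holomorphic for $|u|<1/|q|$. By
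\eqref{mom}, $1/\langle\chi(u)|\chi\rangle$ is holomorphic there and vanishes at $u=1$.
\end{proof}

\section{Layer to layer transfer matrix}\label{sec:layer}

\subsection{Lines on a cylinder}
The product \eqref{T}, read from right to left, describes $n+1$ lines running along a
cylinder with a marked seam. At each height the lines are totally ordered by their
distance from the seam. A factor $U_{\alpha\beta}$ is a crossing of the lines $\alpha$
and $\beta$, and $Z_\gamma(z)$ carries the lines $\gamma+1,\ldots,n$ through the seam.
For $n=3$ the successive orders are
\[
3210\xrightarrow{Z_2}2103\xrightarrow{U_{03}}2130\xrightarrow{U_{13}}2310
\xrightarrow{Z_1}1023\xrightarrow{U_{02}}1203\xrightarrow{U_{03}}1230
\xrightarrow{Z_0}0123 .
\]
In general, line $\alpha$ passes the seam $\alpha$ times, and the lines $\alpha<\beta$
cross $\beta-\alpha-1$ times. The order of the lines is reversed in the end, although
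lines with consecutive labels never cross. The latter property is what makes the trace
\eqref{D} converge.

To a total order $\prec$ of $\{0,\ldots,n\}$ we attach the matrix
\begin{equation}\label{hprec}
h^\prec|\gamma,\gamma\rangle=0,\qquad
h^\prec|\gamma,\delta\rangle=t^{\theta(\gamma<\delta)}|\delta,\gamma\rangle
-t^{\theta(\gamma\prec\delta)}|\gamma,\delta\rangle\quad(\gamma\neq\delta).
\end{equation}
Only its diagonal depends on $\prec$. For the natural order $<$ and the reversed order $>$,
\begin{equation}\label{ends}
h^{<}=h,\qquad h^{>}=\bar h^\top .
\end{equation}
Put $\check R^\prec(z)=1+\frac{1-z}{1-tz}h^\prec$. For $\gamma\ne\delta$ this reads
\begin{equation}\label{Rcheck}
(1-tz)\check R^\prec(z)|\gamma,\delta\rangle
=(1-z)t^{\theta(\gamma<\delta)}|\delta,\gamma\rangle
+(1-t)z^{\theta(\delta\prec\gamma)}|\gamma,\delta\rangle .
\end{equation}

\subsection{Crossings and the seam}
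The next proposition is where the tetrahedron equation enters. Its proof shows that
$U_{\alpha\beta}$ is the one-particle block of $\LL$ at $q=-t^{-1/2}$, dressed by
diagonal operators. The dressing is a twist of the kind introduced in \cite{Re}.

\begin{proposition}\label{pr:cross}
Let $\alpha<\beta$. Suppose that $\alpha$ immediately precedes $\beta$ in the order
$\prec'$, and let $\prec$ be obtained from $\prec'$ by interchanging the two. Then
\begin{equation}\label{cross}
h^\prec\,(U_{\alpha\beta}\ot U_{\alpha\beta})=(U_{\alpha\beta}\ot U_{\alpha\beta})\,h^{\prec'} .
\end{equation}
\end{proposition}

\begin{proof}
All matrix elements are polynomials in $t$, so we may assume $0<t<1$. Put $q=-t^{-1/2}$.

\emph{Step 1: the tetrahedron equation.}
For $p=1,2$ let $\LL^{(p)}$ be the operator $\LL$ acting on line $\beta$ (first factor)
and line $\alpha$ (second factor) of layer $p$, and on a Fock space common to both
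layers. Then \eqref{te} reads
\[
\MM_\beta\MM_\alpha\LL^{(1)}\LL^{(2)}=\LL^{(2)}\LL^{(1)}\MM_\alpha\MM_\beta .
\]
The remaining $\MM_\gamma$ commute with both $\LL^{(p)}$. Inserting this into
\eqref{Rtr} gives $R^\prec(u)\LL^{(1)}\LL^{(2)}=\LL^{(1)}\LL^{(2)}R^{\prec'}(u)$.
By Lemma \ref{le:R}, its restriction to $E\ot E$ is
\begin{equation}\label{eell}
e^\prec(\ell\ot\ell)=(\ell\ot\ell)e^{\prec'},
\end{equation}
where the one-particle block $\ell$ of $\LL$ has the nonzero entries
\[
\ell^\alpha_\alpha=t^{-\NN/2},\quad \ell^\beta_\beta=-t^{-(\NN+1)/2},\quad
\ell^\alpha_\beta=\Ap,\quad \ell^\beta_\alpha=\Am,\quad
\ell^\delta_\delta=1\ \ (\delta\ne\alpha,\beta).
\]
For our value of $q$ and $\gamma\neq\delta$ we have
$te^\prec|\gamma,\delta\rangle=t^{1/2}|\delta,\gamma\rangle
-t^{\theta(\gamma\prec\delta)}|\gamma,\delta\rangle$. Therefore, for every order,
\begin{equation}\label{Phi}
h^\prec=t\,\Phi e^\prec\Phi^{-1},\qquad
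\Phi|\gamma,\delta\rangle=t^{\sgn(\gamma-\delta)/4}|\gamma,\delta\rangle .
\end{equation}

\emph{Step 2: the twist.}
Put $g=t^{\NN/4}$ and $c(\delta)=\sgn(\delta-\alpha)+\sgn(\beta-\delta)$. Thus $c$ equals
$2$ strictly between $\alpha$ and $\beta$, equals $1$ at $\alpha$ and $\beta$, and vanishes
elsewhere. Define $\tilde\ell^{\,a}_{\,b}=g^{c(b)}\ell^a_b\,g^{c(b)}$.

Consider a nonzero entry $\ell^a_b$. Then $c(a)=c(b)=:c$, and the entry raises $\NN$ by
$\nu=\theta(a=\alpha)-\theta(b=\alpha)$. Let $\ell^{a'}_{b'}$ be a second nonzero entry,
with data $c',\nu'$. Commuting the powers of $g$ gives
\[
\tilde\ell^{\,a}_{\,b}\,\tilde\ell^{\,a'}_{\,b'}
=t^{(c\nu'-c'\nu)/4}\,g^{c+c'}\ell^a_b\ell^{a'}_{b'}\,g^{c+c'} .
\]
Let $\omega$ be the alternating bilinear form on $E$ with
$\omega(|a\rangle,|a'\rangle)=\sgn(a-a')$, and put $r=|\alpha\rangle-|\beta\rangle$. We have
$|a\rangle=|b\rangle+\nu r$, $|a'\rangle=|b'\rangle+\nu'r$ and
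$\omega(|\delta\rangle,r)=c(\delta)$. It follows that
\[
\sgn(a-a')-\sgn(b-b')=c\nu'-c'\nu .
\]
Hence $\tilde\ell\ot\tilde\ell=\Phi\,G(\ell\ot\ell)G\,\Phi^{-1}$, where $G$ is the diagonal
matrix with entries $g^{c(a)+c(a')}$. This $G$ commutes with $e^\prec$ and $e^{\prec'}$.
So \eqref{eell} and \eqref{Phi} give
$h^\prec(\tilde\ell\ot\tilde\ell)=(\tilde\ell\ot\tilde\ell)h^{\prec'}$.

\emph{Step 3: normalization.}
Multiply the column $\beta$ of $\tilde\ell$ by $-t^{1/2}$. This preserves the last relation,
because $h^{\prec'}$ commutes with $d\ot d$ for every scalar diagonal matrix $d$. The
diagonal entries now agree with \eqref{U}. The entries at $(\alpha,\beta)$ and
$(\beta,\alpha)$ act by
\[
|m\rangle\mapsto-t^{(2m+3)/4}|m+1\rangle,\qquad
|m+1\rangle\mapsto t^{(2m+1)/4}(1-t^{-m-1})|m\rangle .
\]
The product of the two coefficients is $1-t^{m+1}$. A rescaling of the basis of $F$
therefore turns these entries into $\ap$ and $\am$.
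\end{proof}

\begin{remark}\label{re:direct}
One can also check \eqref{cross} directly. If neither column index lies in
$\{\alpha,\beta\}$, it is obvious. If exactly one does, it is either trivial or one of the
last two relations in \eqref{tosc}. If both do, the first two relations in \eqref{tosc}
show that each side equals
$\kk\,(|\alpha,\beta\rangle-t|\beta,\alpha\rangle)(\langle\beta,\alpha|-t\langle\alpha,\beta|)$.
The same two relations give
\begin{equation}\label{singlet}
(U_{\alpha\beta}\ot U_{\alpha\beta})\bigl(|\alpha,\beta\rangle-|\beta,\alpha\rangle\bigr)
=\kk\,\bigl(|\alpha,\beta\rangle-t|\beta,\alpha\rangle\bigr).
\end{equation}
\end{remark}

\begin{lemma}\label{le:seam}
Suppose that $B=\{\gamma+1,\ldots,n\}$ is an initial segment of the order $\prec'$. Let
$\prec$ be obtained by moving this segment to the end. Then
\[
\check R^\prec(y/x)\bigl(Z_\gamma(x)\ot Z_\gamma(y)\bigr)
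=\bigl(Z_\gamma(y)\ot Z_\gamma(x)\bigr)\check R^{\prec'}(y/x).
\]
\end{lemma}

\begin{proof}
On pairs with both or neither of the indices in $B$, the two orders agree and the $Z$'s
act by the same scalar. Now let $b\in B$ and $a\notin B$, so that $a\prec b$ and
$b\prec'a$, and use \eqref{Rcheck}. On $|b,a\rangle$, both sides multiply the
off-diagonal term by $x$. The diagonal term acquires $x\cdot(y/x)$ on the left and $y$ on
the right. On $|a,b\rangle$, both sides multiply the off-diagonal term by $y$. The
diagonal term acquires $y$ on the left and $(y/x)\cdot x$ on the right.
\end{proof}

\subsection{Exchange relation}

\begin{proposition}[Difference analogue of the hat relation]\label{pr:RTT}
\begin{equation}\label{RTT}
\check R^{<}(y/x)\bigl(T(x)\ot T(y)\bigr)=\bigl(T(y)\ot T(x)\bigr)\check R^{>}(y/x).
\end{equation}
\end{proposition}

\begin{proof}
Introduce the orders
\[
o_\gamma=(\gamma,\gamma+1,\ldots,n,\gamma-1,\ldots,0),\qquad
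o'_\gamma=(\gamma,\gamma-1,\ldots,0,\gamma+1,\ldots,n).
\]
Then $o_n$ is the reversed order and $o'_0$ is the natural one. Lemma \ref{le:seam}
applies to $Z_\gamma$ with $\prec'=o_{\gamma+1}$ and $\prec=o'_\gamma$.

Next start from $o'_\gamma$ and read \eqref{W} from the right. Line $\gamma+1$ moves to
the left past $0,\ldots,\gamma-1$ in turn, then line $\gamma+2$ does the same, and so
on. Each step satisfies the hypothesis of Proposition \ref{pr:cross}, and the final
order is $o_\gamma$.

Distinct factors of \eqref{T} act on distinct Fock spaces. Hence $T(x)\ot T(y)$ is the
product of the corresponding factors $Z_\gamma(x)\ot Z_\gamma(y)$ and
$U_{\alpha\beta}\ot U_{\alpha\beta}$. Moving $\check R^{<}$ through them from left to right
gives \eqref{RTT}.
\end{proof}

\subsection{The strange five-vertex model}
If only the steady state is wanted, fewer oscillators suffice. Let $J$ be the
$(n+1)\times n$ matrix with $J^\delta_\epsilon=\theta(\epsilon=\max(\delta-1,0))$, which splits
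the lowest species in two. Put $\mathcal T(z)=Z_0(z)U_{0n}\cdots U_{02}J$. Label the
oscillator of $U_{0,\epsilon+1}$ by $\epsilon$, and set $\ap_0=1$. Then \eqref{U} gives
$\mathcal T(z)^0_\epsilon=\ap_\epsilon$ and, for $\delta\ge1$,
\begin{equation}\label{strange}
\mathcal T(z)^\delta_\epsilon=
\begin{cases}
z\,\ap_\epsilon\am_{\delta-1}\kk_\delta\cdots\kk_{n-1}&(\epsilon\le\delta-2),\\
z\,\kk_\delta\cdots\kk_{n-1}&(\epsilon=\delta-1),\\
0&(\epsilon\ge\delta).
\end{cases}
\end{equation}
Up to labelling, this is the matrix that raises the rank in \cite{PEM,CDW,KOS}. So the
strange five-vertex model of \cite{KOS} is a dressed one-particle sector of a model that
obeys the ice rule. Its known exchange relation now follows from \eqref{te}.

\begin{proposition}
Let $\check R_{n-1}$ denote $\check R^<$ for the species $0,\ldots,n-1$. Then
\[
\check R^<(y/x)\bigl(\mathcal T(x)\ot\mathcal T(y)\bigr)
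=\bigl(\mathcal T(y)\ot\mathcal T(x)\bigr)\check R_{n-1}(y/x).
\]
\end{proposition}

\begin{proof}
As in Proposition \ref{pr:RTT}, the factor $Z_0U_{0n}\cdots U_{02}$ leads from the order
$\prec\,=(1,0,2,\ldots,n)$ to the natural one. It remains to show
$h^\prec(J\ot J)=(J\ot J)h_{n-1}$, where $h_{n-1}$ is the local Markov matrix of the
$(n-1)$-ASEP. On $|0,0\rangle$ this follows from $h^\prec(|0,1\rangle+|1,0\rangle)=0$. On
the other basis vectors it holds because $\prec$ and $<$ differ only on the pair $\{0,1\}$.
\end{proof}

\section{Application to $n$-ASEP: Proof of theorems \ref{th:hat} and \ref{th:D}}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{th:hat}]
We have $\check R^\prec(1)=1$ and $\frac{d}{dz}\check R^\prec(z)|_{z=1}=-h^\prec/(1-t)$.
Differentiate \eqref{RTT} in $y$ at $x=y=1$ and use \eqref{ends}. This gives
\eqref{hat1}. Applying \eqref{hat1} to the constant vector, which is killed by
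$\bar h^\top$, gives \eqref{hat0}.
\end{proof}

Fix a basic sector. For $\beta-\alpha\ge2$ define a matrix on it by a trace over one
Fock space:
\begin{equation}\label{C}
C_{\alpha\beta}(\sigma,\tau)=
\Tr\bigl((U_{\alpha\beta})^{\sigma_1}_{\tau_1}\cdots(U_{\alpha\beta})^{\sigma_L}_{\tau_L}\bigr).
\end{equation}
A nonzero monomial in \eqref{C} contains $\kk$ exactly
$\mu=m_{\alpha+1}+\cdots+m_{\beta-1}$ times, and $\mu\ge1$. The operators $\mathbf a^\pm$
are bounded on $\ell^2$ and $\kk$ is of trace class. So \eqref{C} converges and is
nonnegative.

\begin{lemma}\label{le:inv}
The matrix $C_{\alpha\beta}$ is invertible. For $t=0$ its entries are $0$ or $1$ and its
determinant is $1$.
\end{lemma}

\begin{proof}
Write $U=U_{\alpha\beta}$. The matrix $C_{\alpha\beta}$ does not move the species other than
$\alpha$ and $\beta$. It is therefore block diagonal, with one block for each placement
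of those species.

Let $t=0$, so that $\kk$ is the projection onto $|0\rangle$. In a given block, rotate the
ring so that site $1$ carries a factor $\kk$. The trace becomes a vacuum expectation
value. It is $0$ or $1$, and it is $1$ for $\sigma=\tau$. If it is nonzero, then no right
end of the monomial contains more $\am$ than $\ap$. This means that for every $i$ the
word $\sigma_i\cdots\sigma_L$ contains at least as many $\alpha$'s as $\tau_i\cdots\tau_L$.
That relation is a partial order, so the block is unitriangular.

Let $0<t<1$. For $0<\zeta<1$ and $N\ge0$, consider the matrix
\[
B_N(\zeta)(\sigma,\tau)=\Tr\bigl(\zeta^{\NN}U^{\sigma_1}_{\tau_1}\cdots U^{\sigma_N}_{\tau_N}\bigr)
\]
on the words in $\{\alpha,\beta\}^N$ with a fixed number of $\alpha$'s. For
$a,b\in\{\alpha,\beta\}$ we have
$U^a_b\,\kk=t^{\theta(b=\alpha)-\theta(a=\alpha)}\kk\,U^a_b$. So moving a factor $\kk$ to the
left end of the trace amounts to conjugation by an invertible diagonal matrix. In
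particular every block of $C_{\alpha\beta}$ is similar to $B_{m_\alpha+m_\beta}(t^\mu)$.

We prove by induction on $N$ that $B_N(\zeta)$ is injective for all $\zeta\in(0,1)$. Let
$B_N(\zeta)v=0$ and $1\le i<N$. On $\{\alpha,\beta\}^2$ the matrix $h^{\prec'}$ in
\eqref{cross} coincides with $h$. Hence \eqref{cross} gives $B_N(\zeta)h_{i,i+1}v=0$. The
vector $h_{i,i+1}v$ is obtained by inserting $|\alpha,\beta\rangle-|\beta,\alpha\rangle$ at
the sites $i,i+1$ of some vector $v'$ of length $N-2$. By \eqref{singlet}, its image under
$B_N(\zeta)$ is obtained by inserting $|\alpha,\beta\rangle-t|\beta,\alpha\rangle$ into
$B'v'$, where $B'$ is $B_{N-2}(\zeta)$ with one factor $\kk$ inserted in the trace. This
$B'$ is similar to $B_{N-2}(t\zeta)$. So $v'=0$ by induction.

Thus $h_{i,i+1}v=0$ for all $1\le i<N$, a condition that is empty for $N\le1$. In
components it says $v(\ldots\beta\alpha\ldots)=t\,v(\ldots\alpha\beta\ldots)$. Hence $v$ is a
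multiple of a vector with positive entries. Since $B_N(\zeta)$ has nonnegative entries and
a positive diagonal, $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Expand the matrix product \eqref{T} at each of the $L$ sites in \eqref{D}. This produces a
finite sum over chains of configurations leading from $\sigma$ to $\tau$, with one step
for each factor $U_{\alpha\beta}$. Each step contributes a monomial in its own Fock space.
That monomial has zero diagonal unless it contains equally many $\ap$ and $\am$, that is,
unless the step preserves the sector.

Therefore $D(\sigma,\tau)=0$ when $\tau$ is not in the sector of $\sigma$. On that sector,
$D$ is the product obtained from \eqref{T} by deleting the $Z$'s and replacing each
$U_{\alpha\beta}$ by $C_{\alpha\beta}$. Only pairs with $\beta-\alpha\ge2$ occur in \eqref{W}.
So $D$ is finite and nonnegative, and Lemma \ref{le:inv} gives its invertibility and the
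statement for $t=0$.

The entries of $\hat T$ are combinations of the same monomials as those of $T$. The traces
with one $T$ replaced by $\hat T$ therefore converge as well, and all these traces are
cyclic. Let $D^{(i)}$ be the matrix \eqref{D} with $\hat T$ at site $i$. Applying
\eqref{hat1} to each bond gives
\[
HD-D\bar H^\top=\sum_{i\in\Z_L}\bigl(D^{(i+1)}-D^{(i)}\bigr)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The constant vector is killed by $H^\top$ and $\bar H^\top$. Its images under $D$ and
$D^\top$ have positive entries, because $D$ is nonnegative and invertible. They are killed
by $H$ and $\bar H$ respectively, since $HD=D\bar H^\top$ and $\bar HD^\top=D^\top H^\top$.
This proves (1). From $\bar H=\rho H\rho$ we get $H(D\rho)=(D\rho)H^\top$, which proves (2).
Finally, the columns of $\Lambda$ sum to $1$ by the definition of $\PP$, and
$\bar HD^\top=D^\top H^\top$ is equivalent to $\bar H\Lambda=\Lambda H^*$. This proves (3).
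\end{proof}

\section{Corner transfer matrices at generic $q$}\label{sec:ctm}

We now turn to the triangular layer of \cite{KMO2}, for any $|q|<1$. Take rows
$1,\ldots,n$, numbered from the bottom, and columns $1,\ldots,n$, numbered from the left.
Row $r$ crosses column $s$ exactly when $s<r$. Thus row $1$ and column $n$ consist of a
single edge each. A vertex with the values $i,j,a,b$ on its left, bottom, right and top
edge has the weight $\LL^{ab}_{ij}$, acting on its own Fock space.

Let $S^{\mathbf a,\mathbf c}_{\mathbf i,\mathbf j}$ be the sum over the internal edges when the
left, bottom, right and top boundaries carry
$\mathbf i,\mathbf j,\mathbf a,\mathbf c\in\{0,1\}^n$. Put
\[
Y^{\mathbf a}_{\mathbf j}(z)=\sum_{\mathbf i,\mathbf c}z^{|\mathbf c|}
S^{\mathbf a,\mathbf c}_{\mathbf i,\mathbf j},\qquad |\mathbf c|=c_1+\cdots+c_n .
\]
Let $[\alpha]=(1,\ldots,1,0,\ldots,0)$ have $\alpha$ ones. The $n$-TASEP operators of
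\cite{KMO2} are $Y_\alpha(z):=Y^{[\alpha]}_{[\alpha]}(z)|_{q=0}$ for $0\le\alpha\le n$. In this
section, products over $r$ are ordered with $r=n$ on the left and $r=1$ on the right.

\begin{theorem}[Exchange relation at generic $q$]\label{th:ctm}
For $|qx|<|y|$,
\begin{equation}\label{ZF}
Y^{\mathbf a}_{\mathbf j}(x)\,Y^{\mathbf a'}_{\mathbf j'}(y)
=\sum_{\mathbf b,\mathbf b',\mathbf d,\mathbf d'}
\Bigl\langle\prod_r\MM^{d_rd'_r}_{j_rj'_r}\MM^{a_ra'_r}_{b_rb'_r}\Bigr\rangle_{x/y}
Y^{\mathbf b'}_{\mathbf d'}(y)\,Y^{\mathbf b}_{\mathbf d}(x).
\end{equation}
\end{theorem}

\begin{proof}
Multiply \eqref{te} by $\MM_{126}$ on the left and on the right. By \eqref{inv},
\begin{equation}\label{te2}
\MM_{346}\LL_{135}\LL_{245}\MM_{126}=\MM_{126}\LL_{245}\LL_{135}\MM_{346}.
\end{equation}
Here $1,2$ belong to a row and $3,4$ to a column. On the left side there are $\MM$'s on
the top and the left edge of the vertex, multiplied in this order in the space $6$. On
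the right side they sit on the right and the bottom edge, in this order, and the two
layers are multiplied in the opposite order in the space $5$.

Place a string of $\MM$'s on the top edges of the columns $n,\ldots,1$, followed by the
left edges of the rows $n,\ldots,1$. By \eqref{te2} the string can be moved across the
vertices one at a time, starting at the top left corner. The $\MM$ of row $r$ passes
those of the columns $1,\ldots,r-1$. In the end the string meets column $n$, row $n$,
column $n-1$, row $n-1$, and so on. This proves
\begin{multline*}
\sum_{\mathbf e,\mathbf e',\mathbf f,\mathbf f'}
\Bigl(\prod_r\MM^{c_rc'_r}_{e_re'_r}\Bigr)\Bigl(\prod_r\MM^{f_rf'_r}_{i_ri'_r}\Bigr)\ot
S^{\mathbf a,\mathbf e}_{\mathbf f,\mathbf j}S^{\mathbf a',\mathbf e'}_{\mathbf f',\mathbf j'}\\
=\sum_{\mathbf b,\mathbf b',\mathbf d,\mathbf d'}
\Bigl(\prod_r\MM^{d_rd'_r}_{j_rj'_r}\MM^{a_ra'_r}_{b_rb'_r}\Bigr)\ot
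S^{\mathbf b',\mathbf c'}_{\mathbf i',\mathbf d'}S^{\mathbf b,\mathbf c}_{\mathbf i,\mathbf d}.
\end{multline*}
Let $|x|<|y|$. Multiply by $x^{|\mathbf c|}y^{|\mathbf c'|}$, sum over
$\mathbf c,\mathbf c',\mathbf i,\mathbf i'$, and evaluate the auxiliary space between
$\langle\chi(x/y)|$ and $|\chi\rangle$. On the left side, \eqref{bv} absorbs the first
product into the covector and the second into the vector. Division by
$\langle\chi(x/y)|\chi\rangle$ gives \eqref{ZF}, and Lemma \ref{le:reg} extends it to
$|qx|<|y|$.
\end{proof}

The coefficients in \eqref{ZF} have the matrix product form of the spin $R$ matrices in
\cite{KS}, with every second factor transposed. To state the consequences, abbreviate a
pair $(\mathbf a,\mathbf j)$ by a single letter and write \eqref{ZF} as
\[
Y_\lambda(x)Y_{\lambda'}(y)=\sum_{\kappa,\kappa'}
\mathcal R(x/y)^{\lambda,\lambda'}_{\kappa,\kappa'}Y_\kappa(y)Y_{\kappa'}(x).
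\]
Put $\mathfrak h=-\frac{d}{du}\mathcal R(u)|_{u=1}$, $Y_\lambda=Y_\lambda(1)$ and
$\hat Y_\lambda=\frac{d}{dz}Y_\lambda(z)|_{z=1}$.

\begin{corollary}\label{cor:ctm}
\begin{enumerate}
\item For every $|q|<1$ the hat relation
\[
\sum_{\kappa,\kappa'}\mathfrak h^{\lambda,\lambda'}_{\kappa,\kappa'}Y_\kappa Y_{\kappa'}
=Y_\lambda\hat Y_{\lambda'}-\hat Y_\lambda Y_{\lambda'}
\]
holds. Moreover $\mathfrak h$ is annihilated from the left by the covector
$\delta_{\mathbf a,\mathbf j}\delta_{\mathbf a',\mathbf j'}$.
\item At $q=0$, the relation \eqref{ZF} gives
\begin{equation}\label{ZF0}
Y_\alpha(x)Y_\beta(y)=
\begin{cases}
Y_\alpha(y)Y_\beta(x)+(1-x/y)Y_\beta(y)Y_\alpha(x)&(\alpha<\beta),\\
Y_\alpha(y)Y_\alpha(x)&(\alpha=\beta),\\
(x/y)\,Y_\alpha(y)Y_\beta(x)&(\alpha>\beta).
\end{cases}
\end{equation}
Its derivative at $x=y=1$ is the hat relation of \cite[Theorem 2.2]{KMO2}.
\end{enumerate}
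\end{corollary}

\begin{proof}
(1) By Lemma \ref{le:reg}, at $u=1$ one may replace $\KK$ by $0$ and $\mathbf A^\pm$ by $1$.
Each $\MM$ then becomes the transposition, so $\mathcal R(1)$ is the identity.
Differentiating \eqref{ZF} in $x$ at $x=y=1$ gives the hat relation. Now set
$\mathbf j=\mathbf a$, $\mathbf j'=\mathbf a'$ in the coefficient of \eqref{ZF} and sum over
$\mathbf a,\mathbf a'$. By \eqref{inv} the result is
$\delta_{\mathbf b,\mathbf d}\delta_{\mathbf b',\mathbf d'}$ for every $u$. Differentiating this
gives the second statement.

(2) Let $q=0$. Suppose $a_s=0$ and $a_{s+1}=1$. In $Y^{\mathbf a}_{\mathbf a}$ the vertex of row
$s+1$ and column $s$ then has bottom edge $0$ and right edge $1$. Its weight is
$\LL^{10}_{10}=0$. So $Y^{\mathbf a}_{\mathbf a}=0$ unless $\mathbf a=[\alpha]$ for some $\alpha$.

Take $\mathbf a=\mathbf j=[\alpha]$ and $\mathbf a'=\mathbf j'=[\beta]$ in \eqref{ZF}. We have
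$\KK\Ap=\Am\KK=0$ and $\KK^2=\KK$. So the $r$-th factor vanishes unless
$(d_r,d'_r)=(b_r,b'_r)$. It equals $1$ if $a_r=a'_r=b_r=b'_r$, and its other nonzero
values are
\[
\begin{array}{c|ccc}
(a_r,a'_r)&(1,0)&(0,1)&(0,1)\\
(b_r,b'_r)&(0,1)&(0,1)&(1,0)\\ \hline
\text{factor}&1-\KK&\KK&1
\end{array}
\]
Also $\langle\KK\rangle_u=1-u$ by \eqref{mom}. This settles the cases $\alpha\ge\beta$. For
$\alpha<\beta$, both $\mathbf b$ and $\mathbf b'$ must be weakly decreasing, and they are
complementary on $\alpha<r\le\beta$. So the same alternative in the table is chosen for
all these $r$. The two choices give the two terms in \eqref{ZF0}.
\end{proof}

\begin{remark}
If $(\mathbf a,\mathbf j)$ is read as the index of a density matrix, the second statement of
(1) says that $\mathfrak h$ preserves the trace. For real $q\ne0$, however, $\mathfrak h$
is not a Markov matrix. The monomials $\KK$, $-q\KK$, $\Ap\KK$ and $\KK\Ap=q\Ap\KK$ all
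occur off the diagonal. By \eqref{mom} they give the entries $1/(1+q)$, $-q/(1+q)$,
$1/(1+q^2)$ and $q/(1+q^2)$, which cannot all be nonnegative. This is why we passed to
the cylinder in order to reach the $n$-ASEP.
\end{remark}

\section{Summary}\label{sec:sum}

We have extended the 3D approach of \cite{KMO2} from the $n$-TASEP to the $n$-ASEP. The
tetrahedron equation gives the relation \eqref{cross} for a single crossing. Arranging
crossings on a cylinder so as to reverse the order of the lines gives the exchange
relation \eqref{RTT}, and its derivative is the matrix valued hat relation. The partition
function $D$ then conjugates $H$ to $\bar H^\top$ on the whole sector. The steady state,
the correspondence between left and right eigenvectors, and the description of the time
reversed process all follow from this one identity. On the triangular layer, the
inverted form \eqref{te2} of the tetrahedron equation gives a closed exchange relation
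for all $|q|<1$, which contains the main theorem of \cite{KMO2}.

Two questions are left open. We do not know whether $D$ can be written with fewer than
$\binom{n+1}{3}$ oscillators, although $\binom n2$ suffice for its row sums, up to
normalization, by \eqref{strange}. We also have no probabilistic interpretation of the
generator $\mathfrak h$ for $q\ne0$.

\end{document}
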